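# The equivariant Callias index theorem by a single compact perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Callias-type index theorem of Guo, Hochs and Mathai, for proper actions of arbitrary locally compact groups and for both the maximal and the reduced group $C^*$-algebra. We take the direct sum of the Callias operator and the oppositely graded Dirac operator on the hypersurface, and write down a relatively compact perturbation that makes it invertible. We also deduce their obstruction to positive scalar curvature.

## 1. Introduction

### The theorem

Let a locally compact group $G$ act properly and isometrically on a complete Riemannian manifold $M$. Let $C^*(G)$ be its maximal or reduced group $C^*$-algebra. Bundles, connections, bundle maps and auxiliary functions are $G$-invariant throughout. An invariant set is *cocompact* if its quotient by $G$ is compact.

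Let $S\to M$ be a Clifford module, with $c(\xi)^2=-\|\xi\|^2$, Clifford connection $\nabla$ and Dirac operator $D$. A *potential* is a smooth Hermitian endomorphism $\Theta$ of $S$ that commutes with Clifford multiplication. Equivalently, $[D,\Theta]$ has order zero. On $S\oplus S$, graded by $\varepsilon=\operatorname{diag}(1,-1)$, put

$$
B_\Theta=\begin{pmatrix}0&D-i\Theta\\ D+i\Theta&0\end{pmatrix},
\qquad\text{so that}\qquad
B_\Theta^2=D^2+\Theta^2+i\varepsilon[D,\Theta]. \tag{1}
$$

Fix a potential $\Phi$, possibly unbounded, such that pointwise

$$
\Phi^2\ge \|[D,\Phi]\|+2b\qquad\text{outside a cocompact set } Z, \tag{2}
$$

for some constant $b>0$. We may assume $b\le1$.

Let $M_-$ be a closed cocompact domain with smooth boundary $N$ that contains $Z$ in its interior. Let $M_+$ be the closure of its complement, and $\nu$ the unit normal pointing into $M_+$. Let $P$ be the positive spectral projection of $\Phi|_N$. Its range $E$ is a Clifford module over $N$, graded as $E^+\oplus E^-$ by $\gamma=-ic(\nu)$. Compressing $\nabla$ to $E^+$ and to $E^-$ gives a Clifford connection $\nabla^E$. Let $A$ be its Dirac operator.

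**Theorem 1** ([GHM, Theorems 1.5 and 3.4]). *In $K_0(C^*(G))$ we have*
$$\operatorname{ind}_G B_\Phi=\operatorname{ind}_G A .$$

*Conventions.* The potential term has one sign in §3.2 of [GHM] and the other in the final computation in §5.4. We use the latter, which is the one that matches $\gamma$: for $M=\mathbb R$, $D=i\,d/dt$ and $\Phi=t$, both indices are $1$. For the other sign, reverse the gradings on both sides. Also, [GHM] compresses $\nabla$ only to $E$. This changes $A$ by a term of order zero, and the index depends only on the principal symbol.

### Previous proofs

For trivial $G$, the theorem goes back to Callias and Bott–Seeley [Ca], and on general manifolds to Anghel [An] and Bunke [Bu]. The shortest proofs I know follow one of two routes.

* **Cutting and pasting.** One proves a relative index theorem, uses it to move the problem to $N\times\mathbb R$, and computes there. With operator algebra coefficients this is done in [Ce, vdD]. It is also the route of [GHM], the only proof I know in the generality of Theorem 1. That proof uses a homotopy invariance theorem, a relative index theorem, a change of metric, four auxiliary manifolds and a compact resolvent theorem on the cylinder. It refers to [Ce] for several steps.
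* **Kasparov products.** Kucerovsky's short proof [Ku], for trivial $G$, identifies the index as a Kasparov product and moves that product to $N$. It rests on the product, a criterion for recognising unbounded products, and the K-homological theorem that the boundary of a Dirac class is a Dirac class.

### What is new

We prove directly that an explicit operator

$$
T=\begin{pmatrix}B_\Theta&\sqrt{2s}\,J\\ \sqrt{2s}\,J^*&-A\end{pmatrix} \tag{3}
$$

is invertible. Here $s$ is large, $\Theta=\Phi$ outside a cocompact set, and $J$ multiplies a section over $N$ by a cut-off Gaussian in the normal variable. Since $T$ is a relatively compact perturbation of $B_\Phi\oplus(-A)$, Theorem 1 follows at once.

The proof of Theorem 1 uses no relative index theorem, Kasparov product, boundary map, cobordism invariance or homotopy of unbounded operators. The manifold and its metric are never changed. Beyond the facts that define the two indices, the inputs are the Weitzenböck formula and the spectrum of the one-dimensional harmonic oscillator.

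The individual devices have precedents. Gaussian localisation is due to Witten [W] and Bismut–Lebeau [BL], and Braverman [Br] used it for cobordism invariance. A normal form like our $\operatorname{diag}(t,-1)$ for the potential appears in [GHM]. Bordering an operator to make it invertible is the method of Grushin problems [SZ], and a similar block operator compares lattice and continuum indices in [A+]. The contribution here is to combine these so that one estimate replaces both the reduction to the cylinder and the index computation there. References and comparisons are from memory and from [GHM], as I could not search the literature.

## 2. Background

### Hilbert modules

For a Hermitian $G$-bundle over a proper Riemannian $G$-manifold, the compactly supported sections complete to a Hilbert $C^*(G)$-module under
$$\langle v,w\rangle(g)=\mu(g)^{-1/2}(v,gw)_{L^2},$$
where $\mu$ is the modular function. Let $\mathcal E$ be the module of $S\oplus S\to M$ and $\mathcal F$ the module of $E\to N$.

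We write $|v|^2=\langle v,v\rangle\in C^*(G)$ and $\operatorname{Re}x=(x+x^*)/2$. Inequalities between inner products refer to the order of $C^*(G)$. We obtain them from the following rules, which hold for both completions.

* **Integration by parts.** On smooth compactly supported sections, an invariant differential operator moves across $\langle\cdot,\cdot\rangle$ as its formal adjoint. This is immediate from the definition.
* **Pointwise bounds.** If $L\ge0$ is a continuous invariant endomorphism, then $\langle v,Lv\rangle=|L^{1/2}v|^2\ge0$. In particular, bounded invariant bundle maps are adjointable. Continuous invariant bundle maps are bounded on cocompact sets.
* **Cross terms.** For $a>0$, expanding a square gives $\pm2\operatorname{Re}\langle v,w\rangle\le a|v|^2+a^{-1}|w|^2$.
* **Parseval.** The module of a bundle pulled back from $N$ to $N\times\mathbb R$ is its module over $N$ tensored with $L^2(\mathbb R)$. Indeed, the inner products agree on elementary tensors, which span a dense subspace. So if $(\varphi_n)$ is a real orthonormal basis of $L^2(\mathbb R)$, then $\langle w,w'\rangle=\sum_n\langle w_n,w'_n\rangle$, where $w_n=\int\varphi_n(t)w(\cdot,t)\,dt$.

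### The index

Let $B$ denote either $B_\Phi$ on $\mathcal H=\mathcal E$ or $A$ on $\mathcal H=\mathcal F$. We quote the facts by which the indices are defined, from [Gu, Proposition 5.5 and Theorems 3.12, 4.19, 5.6]. See also [Ka] for the cocompact case.

**(F1)** The closure of $B$, defined initially on smooth compactly supported sections, is self-adjoint and regular. We regard $\operatorname{dom}B$ as a Hilbert module with the graph inner product.

**(F2)** (Rellich lemma.) Multiplication by a cocompactly supported smooth function is a compact operator $\operatorname{dom}B\to\mathcal H$. The potential is immaterial here, since it is bounded on cocompact sets.

**(F3)** For a suitable cocompactly supported function $f\ge0$, the operator $B^2+f$ is invertible and $F=B(B^2+f)^{-1/2}$ defines a Kasparov cycle. Its class is $\operatorname{ind}_GB$. For $A$ one may take $f=1$, and this is the index given by the analytic assembly map.

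An adjointable operator between Hilbert $C^*(G)$-modules that is invertible modulo compact operators has a Fredholm index in $K_0(C^*(G))$; see [Ex]. This index is additive, vanishes on isomorphisms and changes sign under adjoints. It is unchanged by compact perturbations and by composition with isomorphisms. The class in (F3) is the Fredholm index of the even-to-odd part $F^+$.

The operator $(B^2+f)^{-1/2}$ is an even isomorphism $\mathcal H\to\operatorname{dom}B$. It is bijective because $B$ and $(B^2+f)^{1/2}$ have equivalent graph norms on their common core $\operatorname{dom}B^2$. It is adjointable because its two graph components, $(B^2+f)^{-1/2}$ and $F$, are adjointable. Hence

$$
\operatorname{ind}_GB=\operatorname{index}\big(B^+\colon(\operatorname{dom}B)^+\to\mathcal H^-\big). \tag{4}
$$

Finally, we use two standard properties of a regular self-adjoint operator $T$. It remains regular and self-adjoint, with the same domain and cores, after adding a bounded self-adjoint operator. And if $|Tx|^2\ge a|x|^2$ on a core for some $a>0$, then $T$ is invertible. Both follow from a Neumann series based on $(T\pm i\lambda)^{-1}$, with $\lambda$ large and small respectively.

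## 3. Proof of Theorem 1

Let $s\ge4$ be a parameter. The letter $K$ denotes constants independent of $s$. All sections in the estimates are smooth and compactly supported.

### Step 1. Coordinates near $N$

Since $N$ is cocompact, normal geodesics give a collar $U=N\times[-\delta,\delta]$, with $\delta\le\frac12$ and $\partial_t=\nu$ along $N$. Trivialise $S$ along these geodesics by parallel transport, and extend $P$ and $\gamma$ to be constant in $t$. Because $\nabla$ is a Clifford connection, $P$ commutes with Clifford multiplication on $U$, and $c(dt)=i\gamma$. Since $(2P-1)\Phi>0$ on $N$, we may shrink $\delta$ so that

$$
\operatorname{Re}\big((2P-1)\Phi\big)>0\quad\text{on }U. \tag{5}
$$

Write $d\mathrm{vol}_M=\rho^2\,d\mathrm{vol}_N\,dt$ on $U$. Multiplication by $\rho$ identifies sections supported in $U$ with sections over $N\times\mathbb R$, preserving inner products. Under this identification,

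$$
D=i\gamma\,\partial_t+D_t,\qquad
\nabla_{\partial_t}^*\nabla_{\partial_t}=-\partial_t^2+(\partial_t^2\rho)/\rho . \tag{6}
$$

Here $D_t$ is a smooth family of first-order operators on $S|_N$. On sections of $E$, the operator $D_0$ has the same principal symbol as $A$.

### Step 2. Definition of $\Theta$ and $J$

Put $M_0=M_-\cup U$ and $P^\perp=1-P$. Choose a smooth function $\eta(t)\in[0,1]$, supported in $|t|<\delta$ and equal to $1$ for $|t|\le\delta/2$. Define a potential

$$
\Psi=\begin{cases}
\eta\,(tP-P^\perp)-(1-\eta)&\text{on }M_-,\\
\eta\,(tP-P^\perp)+(1-\eta)\Phi&\text{on }M_+.
\end{cases}
$$

Then **$\Psi$ is invertible off $N$**. Indeed, it is negative definite on $M_-\setminus N$. For $0<t\le\delta$ it satisfies $\operatorname{Re}((2P-1)\Psi)>0$, by (5). Outside $M_0$ it equals $\Phi$.

By completeness there is a smooth, real, cocompactly supported function $k$ with
$$k=\sqrt{s-1}\ \text{ near }M_0,\qquad \|dk\|^2\le b .$$
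(Take a slowly decreasing function $k_0$ of the distance to $M_0$ that is constant at first and eventually zero. Its support is cocompact by Hopf–Rinow. Mollify it to a possibly non-invariant $k_1$, then average over $G$ with a cutoff function. Since $k_0$ is invariant, the derivative of the cutoff contributes only $O(\sup|k_1-k_0|)$ to the gradient.) Set

$$
h=1+k^2,\qquad \Theta=h\Psi .
$$

Thus $h\ge1$ everywhere, $h=s$ near $M_0$, and $\Theta=\Phi$ outside $\operatorname{supp}k$.

Let $\varphi_0,\varphi_1,\dots$ be the orthonormal Hermite basis of $L^2(\mathbb R)$, so that

$$
(-\partial_t^2+s^2t^2)\varphi_n=(2n+1)s\,\varphi_n,\qquad \varphi_0=(s/\pi)^{1/4}e^{-st^2/2}.
$$

Fix smooth real functions $\alpha,\beta$ on $M$, independent of $s$, with $\alpha^2+\beta^2=1$. We take $\alpha=\alpha(t)$ to be supported in $|t|<\delta/2$ and equal to $1$ near $N$. For a section $u=u^++u^-$ of $E$, put

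$$
Ju=\alpha\varphi_0\cdot(u^+,u^-).
$$

The bundle map $u\mapsto(u^+,u^-)$ is an isometry of $E$ onto the range of the projection $Q=\frac12(1+\varepsilon\gamma)P$ on $(S\oplus S)|_N$. So $J\colon\mathcal F\to\mathcal E$ is even and adjointable, and

$$
|Ju|^2=\|\alpha\varphi_0\|_{L^2}^2\,|u|^2,\qquad |J^*v|^2=|Q(\alpha v)_0|^2, \tag{7}
$$

where $(\alpha v)_0$ is the zeroth Hermite coefficient of $\alpha v$.

### Step 3. Two estimates

The first estimate says that $J^*$ detects every section on which $B_\Theta$ is small.

**Lemma 2.** *For all sufficiently large $s$,*
$$|B_\Theta v|^2+2s|J^*v|^2\ge b\,\langle v,hv\rangle .$$

*Proof.* Put $e=\|d\alpha\|^2+\|d\beta\|^2$. Since $\alpha\,d\alpha+\beta\,d\beta=0$, we have $|D(\alpha v)|^2+|D(\beta v)|^2=|Dv|^2+\langle v,ev\rangle$. Write
$$w=\alpha v,\qquad V=\Theta^2+i\varepsilon[D,\Theta]-e .$$
Then (1) gives

$$
|B_\Theta v|^2\ge |Dw|^2+\langle w,Vw\rangle+\langle\beta v,V\beta v\rangle. \tag{8}
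$$

We bound $V$ pointwise on three regions.

*Outside $M_0$.* Here $\Theta=h\Phi$ and $e=0$. The Hermitian endomorphism $y=i\varepsilon c(dk)$ commutes with $\Phi$, and $y^2=\|dk\|^2\le b$. Using $h^2\ge h+k^2$ and (2), we get

$$
\begin{aligned}
V&=h^2\Phi^2+ih\varepsilon[D,\Phi]+2k\Phi y\\
&\ge h\big(\Phi^2+i\varepsilon[D,\Phi]\big)+(k\Phi+y)^2-y^2\ \ge\ 2bh-b\ \ge\ bh .
\end{aligned}
$$

*On $M_0\cap\operatorname{supp}\beta$.* This set is cocompact and disjoint from $N$, so $\Psi^2$ has a positive lower bound on it. For large $s$, therefore, $V\ge s^2\Psi^2-Ks\ge s\ge bh$. Together with the previous case, this gives

$$
\langle\beta v,V\beta v\rangle\ge b\,\langle\beta v,h\beta v\rangle. \tag{9}
$$

*On $\operatorname{supp}\alpha$.* Here $\Theta=s(tP-P^\perp)=s((1+t)P-1)$. Since $i\varepsilon c(dt)P=-\varepsilon\gamma P=P-2Q$, we have

$$
V=(s^2t^2+s)P-2sQ+s^2P^\perp+sL-e,\qquad L=i(1+t)\varepsilon[D,P].
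$$

The Hermitian endomorphism $L$ is bounded and independent of $s$. It is off-diagonal with respect to $P$, because $P^2=P$. Hence $sL\ge-\frac12s^2P^\perp-2\|L\|^2P$. Also $\frac12s^2\ge s^2t^2+s$, because $|t|\le\frac12$ and $s\ge4$. Thus

$$
V\ge s^2t^2+s-2sQ-K .
$$

The Weitzenböck formula on the cocompact set $U$, together with (6), gives
$$|Dw|^2\ge\langle w,-\partial_t^2w\rangle-K|w|^2 .$$
Combine the last two inequalities and expand $w$ in the Hermite basis:

$$
\begin{aligned}
|Dw|^2+\langle w,Vw\rangle
&\ge 2s\sum_{n\ge0}\Big((n+1)|w_n|^2-|Qw_n|^2\Big)-K|w|^2\\
&\ge(2s-K)|w|^2-2s|Qw_0|^2\\
&\ge b\,\langle w,hw\rangle-2s|J^*v|^2 .
\end{aligned}
$$

The last line holds for $s\ge K$, by (7) and because $h=s$ on $U$. Substituting this and (9) into (8) proves the lemma. ∎

The second estimate says that $J$ nearly intertwines $A$ and $B_\Theta$.

**Lemma 3.** *Let $R=B_\Theta J-JA$. Then $Ru$ is supported in $U$, and*
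$$|Ru|^2\le K\big(s^{-1}|Au|^2+|u|^2\big).$$

*Proof.* On $\operatorname{supp}\alpha$, the potential $\Theta$ acts on $E$ as $st$. Since $\varphi_0'+st\varphi_0=0$, formula (6) shows that the two components of $Ru$ are

$$
(D\pm i\Theta)(\alpha\varphi_0u^\pm)-\alpha\varphi_0Au^\pm
=\varphi_0\big(\pm i\alpha'u^\pm+\alpha(D_t-A)u^\pm\big).
$$

The principal symbol of $D_t-A$ vanishes at $t=0$. Hence
$$Ru=a_1(t\varphi_0\nabla^Eu)+a_0(\varphi_0u),$$
where $a_0,a_1$ are bounded invariant bundle maps, supported in $U$ and independent of $s$. Since $\int\varphi_0^2\,dt=1$ and $\int t^2\varphi_0^2\,dt=1/(2s)$, it follows that
$$|Ru|^2\le K\big(s^{-1}|\nabla^Eu|^2+|u|^2\big).$$
The Weitzenböck formula on $N$ gives $|\nabla^Eu|^2\le|Au|^2+K|u|^2$, which finishes the proof. ∎

### Step 4. Conclusion

Let $\mathcal F^{\mathrm{op}}$ be $\mathcal F$ with the opposite grading. On $\mathcal E\oplus\mathcal F^{\mathrm{op}}$, consider the odd operators $T_0=B_\Phi\oplus(-A)$ and $T$, defined by (3). Their difference is bounded and self-adjoint. By (F1), $T$ is regular and self-adjoint on $\operatorname{dom}T_0$, and the smooth compactly supported sections form a core.

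**The perturbation is compact.** Let $\chi$ be a cocompactly supported smooth function equal to $1$ on $\operatorname{supp}k$. Then $T-T_0=(T-T_0)(\chi\oplus1)$. By (F2), this is compact as an operator $\operatorname{dom}T_0\to\mathcal E\oplus\mathcal F^{\mathrm{op}}$. So (4) gives

$$
\operatorname{index}T^+=\operatorname{index}T_0^+=\operatorname{ind}_GB_\Phi-\operatorname{ind}_GA. \tag{10}
$$

**The operator $T$ is invertible for large $s$.** Expanding the square gives

$$
|T(v,u)|^2=|B_\Theta v|^2+2s|J^*v|^2+|Au|^2+2s|Ju|^2+2\sqrt{2s}\,\operatorname{Re}\langle v,Ru\rangle .
$$

Since $h=s$ on the support of $Ru$, the last term equals

$$
2\operatorname{Re}\langle\sqrt h\,v,\sqrt2\,Ru\rangle\ \ge\ -\frac b2\langle v,hv\rangle-\frac4b|Ru|^2 .
$$

For large $s$ we have $\|\alpha\varphi_0\|_{L^2}^2\ge\frac12$, so $2s|Ju|^2\ge s|u|^2$ by (7). Lemmas 2 and 3 now give

$$
|T(v,u)|^2\ \ge\ \frac b2|v|^2+\Big(1-\frac{4K}{bs}\Big)|Au|^2+\Big(s-\frac{4K}b\Big)|u|^2
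\ \ge\ \frac b2\big(|v|^2+|u|^2\big)
$$

for large $s$. Thus $T$ is invertible, and the left side of (10) is zero. This proves Theorem 1. ∎

## 4. The obstruction to positive scalar curvature

For completeness we deduce the main application in [GHM], following the argument there and in [An]. The existence theorem for metrics in [GHM] is independent of the index theorem and is not treated here.

**Theorem 4** ([GHM, Theorems 1.2 and 2.1]). *Suppose that $M$ has a $G$-equivariant spin structure. Let $H$ be an invariant cocompact hypersurface with trivial normal bundle that partitions $M$: that is, $M\setminus H=X\sqcup Y$ for invariant open sets $X,Y$ with common boundary $H$. If the scalar curvature $\kappa$ is nonnegative on $M$ and positive near $H$, then the spin Dirac operator of $H$ satisfies*
$$\operatorname{ind}_GD^H=0\in K_*(C^*(G)).$$

*Proof.* First let $\dim M$ be odd, and let $S$ be the spinor bundle. Choose a collar $M_-=H\times[-3r,0]\subset\overline X$, with $H=H\times\{0\}$, on which $\kappa\ge\kappa_0>0$. Put $Z=H\times[-2r,-r]$. Choose a smooth function $\chi$ that equals $1$ on the side of $Z$ containing $Y$ and $-1$ on the other side.

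For every $\lambda>0$, the potential $\Phi=\lambda\chi$ satisfies (2). The bundle $E$ is $S|_H$ over $H$ and zero over $H\times\{-3r\}$. Theorem 1 therefore gives $\operatorname{ind}_GD^H=\operatorname{ind}_GB_\Phi$.

Choose $\lambda$ so that $\lambda\|d\chi\|\le\kappa_0/8$ everywhere. By (1) and the Lichnerowicz formula,

$$
|B_\Phi v|^2\ge\big\langle v,(\kappa/4+\lambda^2\chi^2-\lambda\|d\chi\|)v\big\rangle\ge\min(\kappa_0/8,\lambda^2)\,|v|^2 .
$$

So $B_\Phi$ is invertible and its index vanishes.

If $\dim M$ is even, apply the odd case to $H\times\mathbb R\subset M\times\mathbb R$ with the group $G\times\mathbb Z$. By the standard formula for exterior products [BJ], the Dirac index of $H\times\mathbb R$ in $K_0(C^*(G)\otimes C(S^1))$ is the product of $\operatorname{ind}_GD^H\in K_1(C^*(G))$ with $\operatorname{ind}_{\mathbb Z}(i\,d/dx)$. The latter class generates $K_1(C(S^1))$, and multiplication by it is injective by Bott periodicity. Hence $\operatorname{ind}_GD^H=0$. ∎

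## References

* **[An]** N. Anghel, *On the index of Callias-type operators*, Geom. Funct. Anal. 3 (1993).
* **[A+]** S. Aoki, H. Fukaya, M. Furuta, S. Matsuo, T. Onogi, S. Yamaguchi, *The index of lattice Dirac operators and K-theory*, arXiv preprint (2024).
* **[BJ]** S. Baaj, P. Julg, *Théorie bivariante de Kasparov et opérateurs non bornés dans les C\*-modules hilbertiens*, C. R. Acad. Sci. Paris 296 (1983).
* **[BL]** J.-M. Bismut, G. Lebeau, *Complex immersions and Quillen metrics*, Publ. Math. IHÉS 74 (1991).
* **[Br]** M. Braverman, *New proof of the cobordism invariance of the index*, Proc. Amer. Math. Soc. 130 (2002).
* **[Bu]** U. Bunke, *A K-theoretic relative index theorem and Callias-type Dirac operators*, Math. Ann. 303 (1995).
* **[Ca]** C. Callias, *Axial anomalies and index theorems on open spaces*; R. Bott, R. Seeley, *Some remarks on the paper of Callias*; both in Comm. Math. Phys. 62 (1978).
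* **[Ce]** S. Cecchini, *Callias-type operators in C\*-algebras and positive scalar curvature on noncompact manifolds*, J. Topol. Anal. 12 (2020).
* **[vdD]** K. van den Dungen, *Generalised Dirac–Schrödinger operators and the Callias theorem*, arXiv preprint (2023).
* **[Ex]** R. Exel, *A Fredholm operator approach to Morita equivalence*, K-Theory 7 (1993).
* **[Gu]** H. Guo, *Index of equivariant Callias-type operators and invariant metrics of positive scalar curvature*, J. Geom. Anal. 31 (2021). Numbering as cited in [GHM].
* **[GHM]** H. Guo, P. Hochs, V. Mathai, *Positive scalar curvature and an equivariant Callias-type index theorem for proper actions*, arXiv:2001.07336.
* **[Ka]** G. Kasparov, *Elliptic and transversally elliptic index theory from the viewpoint of KK-theory*, J. Noncommut. Geom. 10 (2016).
* **[Ku]** D. Kucerovsky, *A short proof of an index theorem*, Proc. Amer. Math. Soc. 129 (2001).
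* **[SZ]** J. Sjöstrand, M. Zworski, *Elementary linear algebra for advanced spectral problems*, Ann. Inst. Fourier 57 (2007).
* **[W]** E. Witten, *Supersymmetry and Morse theory*, J. Differential Geom. 17 (1982).
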